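\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
{\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}}
\newcommand{\rb}{\mathbb{R}}
\newcommand{\cb}{\mathbb{C}}
\newcommand{\zb}{\mathbb{Z}}
\newcommand{\kl}{\mathcal{K}}
\newcommand{\scl}{\mathcal{S}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Ellipsoid embeddings and packing stability]
{Ellipsoid embeddings and packing stability of real symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a real structure on a rational symplectic $4$-manifold puts no
additional obstruction on embeddings of ellipsoids, whichever components of the real
part carry their centers. We deduce equivariant packing stability in all dimensions
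for closed real symplectic manifolds with rational symplectic class and non-empty real part.
\end{abstract}

\maketitle

\section{Introduction}
Let $(X,\omega,\sigma)$ be a real symplectic manifold, so that $\sigma$ is an involution with
$\sigma^*\omega=-\omega$. Denote by $\rb X$ its fixed locus, which is Lagrangian and may be disconnected.
The ellipsoid
$$
E(a_1,\ldots,a_n)=\Big\{z\in\cb^n:\sum\pi|z_i|^2/a_i\leq1\Big\}
$$
carries the standard symplectic form $\omega_0$ and complex conjugation. We write
$B(a)=E(a,\ldots,a)$ and $\lambda E(a_1,\ldots,a_n)=E(\lambda a_1,\ldots,\lambda a_n)$.
A \textit{real packing} of $X$ by ellipsoids $E_1,\ldots,E_r$ and by pairs of ellipsoids
$F_1,\ldots,F_s$ is an equivariant symplectic embedding
\begin{equation}\label{eq:packing}
E_1\sqcup\ldots\sqcup E_r\sqcup(F_1\sqcup F_1)\sqcup\ldots\sqcup(F_s\sqcup F_s)\longrightarrow X,
\end{equation}
where conjugation preserves each $E_i$ and exchanges the two copies of each $F_j$.
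The preimage of $\rb X$ is then the union of the real parts of the $E_i$.
So a real packing is a packing relative to the Lagrangian $\rb X$ in the sense of
Barraud--Cornea \cite{bc07} and Biran--Cornea \cite{bic09}.

Without the involution, much is known.
McDuff--Polterovich \cite{mp94} related ball packings to blow-ups.
Biran \cite{bir99} discovered \textit{packing stability}: a closed symplectic $4$-manifold with
rational symplectic class can be filled, up to arbitrarily small volume, by $N$ equal balls
for every large $N$. McDuff \cite{mc09,mc11} determined when one $4$-dimensional ellipsoid
embeds in another. Combining her results with a construction of Opshtein \cite{op07},
Buse--Hind \cite{bh11,bh13} extended packing stability to all dimensions.
In the real case, Rieser \cite{ri14} constructed real blow-ups and blow-downs, and applied them to
real ball packings and their stability in $4$-manifolds which are not of Seiberg--Witten simple type,
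such as $(\cb P^2,\rb P^2)$. See also Kharlamov--Shevchishin \cite{ks} for real rational $4$-manifolds.
To our knowledge, two questions have remained open: the real embedding problem for
ellipsoids, and real packing stability beyond this class of $4$-manifolds.

In this paper we answer the first question for rational $4$-manifolds and $4$-dimensional ellipsoids,
and the second for rational symplectic classes in every dimension.
A closed $4$-manifold is called \textit{rational} if it is diffeomorphic to $S^2\times S^2$ or to a
blow-up of $\cb P^2$.

\begin{thm}\label{thm:four}
Let $X$ be a real symplectic rational $4$-manifold, or the interior of a $4$-dimensional ellipsoid.
Let $L_1,\ldots,L_r$ be connected components of $\rb X$, not necessarily distinct.
If the disjoint union in $(\ref{eq:packing})$ admits a symplectic embedding in $X$, then it admits
an equivariant one which sends the center of $E_i$ to $L_i$ for every $i$.
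\end{thm}

In particular the answer does not depend on the distribution of the centers among the
components of $\rb X$. Nor does it depend on $\sigma$, as long as $\rb X\neq\emptyset$.
The case of ellipsoids is what allows us to pass to higher dimensions.

\begin{thm}\label{thm:proj}
Let $X\subset\cb P^m$ be a connected non-singular real projective variety of dimension $n\geq2$ and degree $d$,
and let $\omega$ be a K\"ahler form in the hyperplane class with $\sigma^*\omega=-\omega$.
Let $L$ be a connected component of $\rb X$. Suppose that
$$
N=r+2s\geq 8^nd\qquad\text{and}\qquad Nc^n<d.
$$
Then $X$ has a real packing by $r$ balls $B(c)$ centered on $L$ and $s$ pairs of balls $B(c)$.
\end{thm}

The second inequality is the volume constraint. Thus balls centered on one arbitrarily chosen
component of $\rb X$ can fill $X$.

\begin{thm}\label{thm:symp}
Let $(X,\omega,\sigma)$ be a closed connected real symplectic manifold of dimension $2n\geq4$ with
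$[\omega]\in H^2(X;\mathbb Q)$ and $\rb X\neq\emptyset$. There is $N_0$ such that $X$ has a
real packing by $r$ balls $B(c)$ and $s$ pairs of balls $B(c)$ whenever $N=r+2s\geq N_0$ and
$Nc^n<\int_X\omega^n$.
\end{thm}

The proof of Theorem \ref{thm:four} keeps one real almost complex structure $J$ fixed.
The closed forms taming $J$ form a convex set which is preserved by $-\sigma^*$. We may
therefore inflate along non-real curves and blow down without regard to $\sigma$, and
restore the symmetry at the end by averaging.

\begin{rem}
Theorem \ref{thm:symp} is proved in the Appendix. There we neither prescribe the
component of $\rb X$ nor estimate $N_0$. Outside Theorem \ref{thm:four},
we do not treat irrational symplectic classes.
\end{rem}

\section{Real almost complex structures and taming forms}

A differential form $\gamma$, possibly a function, is called \textit{anti-invariant} if
$\sigma^*\gamma=-\gamma$. An almost complex structure $J$ is \textit{real} if $\sigma$ is
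$J$-antiholomorphic. Moser's argument applied with anti-invariant primitives gives isotopies
commuting with $\sigma$. We refer to this as the equivariant Moser argument; it also gives
the equivariant Darboux and symplectic neighborhood theorems.

\subsection{Generic real almost complex structures}
In this subsection and the next, $(Y,\Omega_0,\sigma)$ is a real symplectic rational $4$-manifold with
canonical class $K$. We identify $H_2(Y)$ with $H^2(Y)$ and put
$$
k(A)=\tfrac12(A^2-K\cdot A),\qquad g(A)=\tfrac12(A^2+K\cdot A)+1.
$$
Note that
\begin{equation}\label{eq:square}
A^2=k(A)+g(A)-1.
\end{equation}
An \textit{irreducible $J$-curve} is the image of a simple $J$-holomorphic map from a closed connected
Riemann surface. By the adjunction formula, an irreducible curve in the class $A$ has genus
$g(A)-\delta$ with $\delta\geq0$, and $\delta=0$ if and only if it is embedded.

We use the following consequence of the theorem of Taubes \cite{ta00} and the wall-crossing formula;
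see \cite{ll99} and \cite[Section 1.2]{mo15}.

\begin{thm}\label{thm:sw}
Let $A\in H_2(Y;\zb)$ satisfy $A^2>0$, $\Omega_0(A)>0$ and $k(A)\geq0$. For every $\Omega_0$-tame $J$
and any $k(A)$ points of $Y$, there are irreducible $J$-curves $C_i$ whose union contains these points,
and integers $m_i>0$, such that $A=\sum m_i[C_i]$.
\end{thm}

Let $J_0$ be real and $\Omega_0$-tame, and let $\scl$ be a finite set of embedded irreducible $J_0$-curves.
Let $Q\subset Y$ be a closed $\sigma$-invariant set which contains these curves and contains no other
irreducible $J_0$-curve.

\begin{lem}\label{lem:generic}
There is a real $\Omega_0$-tame $J$, arbitrarily close to $J_0$ and equal to $J_0$ at the points of $Q$, such that:
\begin{enumerate}
\item every irreducible $J$-curve $C\notin\scl$ satisfies $k([C])\geq0$, and
$k([C])\geq1$ if $C$ is not embedded;
\item for every class $A$ with $k(A)\geq1$, there are $k(A)$ points which do not all lie on a
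non-embedded irreducible $J$-curve of class $A$.
\end{enumerate}
\end{lem}

\begin{proof}
We apply the transversality argument for simple maps \cite[Chapter 3]{ms12}, using real perturbations
which vanish on $Q$; compare \cite{we05}. Let $C\notin\scl$ be irreducible. The set $C\setminus Q$ is
open in $C$ and non-empty.

If $\sigma(C)\neq C$, then $C\cap\sigma(C)$ is finite, and $C$ has an injective point outside
$Q\cup\sigma(C)$. A perturbation supported near this point extends to a real perturbation without being
changed along $C$. So the universal moduli space of such curves is regular.

If $\sigma(C)=C$, then $\sigma$ lifts to an antiholomorphic involution of the normalization, and we
consider the moduli space of equivariant maps. Since $\rb Y$ is totally real, $C$ has an injective point
outside $Q\cup\rb Y$. Perturbations near this point and its conjugate show that this universal moduli
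space is regular too.

Hence, for generic $J$, the curves outside $\scl$ of class $A$ and genus $g(A)-\delta$ are parametrized
by countably many manifolds. Their real dimension is $2(k(A)-\delta)$ in the first case and
$k(A)-\delta$ in the second. This proves (1). If $\delta\geq1$, the corresponding spaces of curves with $k(A)$
marked points have dimension at most $4k(A)-2$. They cannot cover $Y^{k(A)}$, which proves (2).
\end{proof}

\subsection{The cone of taming forms}
Denote by $\kl_J\subset H^2(Y;\rb)$ the set of classes of closed forms taming $J$. It is an open convex cone.
The next statement is the tame inflation lemma of McDuff \cite{mc01} and Buse \cite{bu11},
re-examined by Chakravarthy--Payette--Pinsonnault \cite{cpp}. We include a proof because we need it without
any compatibility assumption.

\begin{lem}\label{lem:inflation}
Let $b\in\kl_J$, and let $C$ be an embedded irreducible $J$-curve. Then $b+t[C]\in\kl_J$ for
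every $t\geq0$ such that $b\cdot C+tC^2>0$.
\end{lem}

\begin{proof}
Let $\Omega$ be a taming form in the class $b$, and use the Hermitian metric $|v|^2=\Omega(v,Jv)$.
The orthogonal complement $\nu$ of $TC$ for this metric is a Hermitian line bundle.
Identify a neighborhood of $C$ with a neighborhood of the zero section of $\nu$ by the exponential map,
and let $\rho$ be the norm in the fibers. Let $\mu$ be the pull-back of $\Omega|_C/(b\cdot C)$.
Choose a unitary connection form $\theta$, with period $1$ on the fibers, such that
$d\theta=-(C^2)\mu$. Write $v=v_h+v_n$ for the horizontal and vertical parts of a vector.

The structure $J$ differs by $O(\rho)$ from the split almost complex structure on $\nu$. Therefore
$$
(2\pi\rho\,d\rho\wedge\theta)(v,Jv)=|v_n|^2+O(\rho)|v_n||v|\geq-M\rho^2|v|^2
$$
for some constant $M$. Also $(b\cdot C)\mu(v,Jv)=|v_h|^2+O(\rho)|v|^2$ and $|v_h|\leq(1+O(\rho))|v|$.

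Given $\varepsilon>0$, choose a non-decreasing function $h(\rho)$, equal to $-1$ near $0$ and to $0$ for
$\rho\geq\varepsilon$, with $\rho h'(\rho)\leq\varepsilon$. It exists because $\int_0d\rho/\rho$ diverges.
The form
$$
\eta=d(h\theta)=h'\,d\rho\wedge\theta+|h|\,(C^2)\mu
$$
extends smoothly over $C$ and is a Thom form, so it represents $[C]$. The estimates above give
$$
\eta(v,Jv)\geq\Big(\frac{\min(C^2,0)}{b\cdot C}-O(\varepsilon)\Big)|v|^2.
$$
Thus $\Omega+t\eta$ tames $J$ if $\varepsilon$ is small.
\end{proof}

Results of the following Nakai--Moishezon type are studied by Zhang \cite{zh17}.

\begin{prop}\label{prop:cone}
Let $J$ be as in Lemma $\ref{lem:generic}$. Suppose that $a\in H^2(Y;\rb)$ satisfies
$a^2>0$ and $a\cdot[\Omega_0]>0$, and is positive on the curves of $\scl$ and on all embedded
$J$-spheres of square $-1$. Then $a\in\kl_J$.
\end{prop}

\begin{proof}
{\bf Step 1}: the class of every irreducible $J$-curve $C$ is a sum of classes of embedded irreducible $J$-curves.

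Only finitely many classes are represented by curves of bounded area, so we may use induction on the area.
Suppose that $C$ is not embedded. Then $k([C])\geq1$ and $g([C])\geq1$, so $C^2>0$ by $(\ref{eq:square})$.
Apply Theorem \ref{thm:sw} to $[C]$ and to the points given by Lemma \ref{lem:generic}(2).
If the resulting sum consists of one curve with multiplicity one, this curve is embedded.
Otherwise every curve in the sum has smaller area than $C$.

{\bf Step 2}: if $a$ is rational, then $a\in\overline{\kl}_J$.

A large integral multiple $A$ of $a$ satisfies the assumptions of Theorem \ref{thm:sw}. By Step 1,
$A=\sum_{i=1}^l[C_i]$ with $C_i$ embedded, repetitions being allowed. We claim that $A\cdot C_i>0$.
For $C_i\in\scl$ this is an assumption. For $C_i^2\geq0$ it follows from the light cone lemma, since $b^+(Y)=1$.
In the remaining case $k([C_i])\geq0$ and $C_i^2<0$, so $C_i$ is a sphere of square $-1$ by
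$(\ref{eq:square})$, and the claim is again an assumption.

Choose $\tau>0$ with $\Omega_0(C_i)+\tau C_i^2>0$ for all $i$. Suppose that
$b=[\Omega_0]+tA\in\kl_J$ with $t\geq0$. Then $b\cdot C_i\geq\Omega_0(C_i)$, and
Lemma \ref{lem:inflation} gives $b+\tau[C_i]\in\kl_J$. By convexity $b+(\tau/l)A\in\kl_J$.
Iterating, we get $[\Omega_0]+tA\in\kl_J$ for arbitrarily large $t$.

{\bf Step 3}: the hyperplanes orthogonal to integral classes of square $-1$ form a locally finite family in the
positive cone. So the classes satisfying the assumptions of the proposition form an open set.
By Step 2 this set lies in $\overline{\kl}_J$. Hence it lies in the interior of $\overline{\kl}_J$, which is $\kl_J$.
\end{proof}

\subsection{Blowing down taming forms}\label{subsec:down}
No real structure is used in Lemma \ref{lem:cut} and Proposition \ref{prop:down}.

\begin{lem}\label{lem:cut}
Let $S$ be either a point, or a union of embedded $J$-curves in an almost complex $4$-manifold with only
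transverse double points. Let $\Omega_1,\Omega_2$ be closed forms taming $J$ near $S$. In the second
case assume that they coincide near the double points and restrict to the same form on each component of $S$.
Then one can add to $\Omega_1$ the differential of a $1$-form supported arbitrarily close to $S$, so as to
obtain a taming form equal to $\Omega_2$ near $S$.
\end{lem}

\begin{proof}
Let $\rho$ be the distance to $S$. The radial homotopy formula, applied in a ball or in tubular neighborhoods of
the components, gives $\Omega_2-\Omega_1=d\gamma$ near $S$. Here $|\gamma|=O(\rho)$, and $\gamma=0$ near the double points.
Take a function $\chi(\rho)\in[0,1]$, equal to $1$ near $0$ and to $0$ for $\rho\geq\varepsilon$, with
$|\rho\chi'|\leq\varepsilon$. Then
$$
\Omega_1+d(\chi\gamma)=(1-\chi)\Omega_1+\chi\Omega_2+O(\varepsilon)
$$
tames $J$ for small $\varepsilon$.
\end{proof}

We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Let $\psi$ be a smooth function of $x_i=|z_i|^2$, $1\leq i\leq n$,
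with all $\partial\psi/\partial x_i>0$. Put
\begin{equation}\label{eq:toric}
\Psi(z)_i=z_i\Big(\frac1\pi\frac{\partial\psi}{\partial x_i}\Big)^{1/2},\qquad\text{so that}\qquad
\pi|\Psi_i|^2=x_i\frac{\partial\psi}{\partial x_i}.
\end{equation}
The map $\Psi$ commutes with conjugation, and polar coordinates show that $\Psi^*\omega_0=dd^c\psi$.

Fix coprime positive integers $\alpha,\beta$, and put $q=|z_1|^{2\alpha}+|z_2|^{2\beta}$.
For $\lambda',\delta>0$ define on $\cb^2$ the strictly plurisubharmonic function
$$
\psi_\delta=\lambda'\log(\delta+q)+|z|^2.
$$

\begin{lem}\label{lem:model}
Let $\lambda''<\lambda'$, and let $V$ be a neighborhood of $0\in\cb^2$. For all small $\delta$ there is an
equivariant symplectic embedding of $\lambda''E(\alpha,\beta)$ in $(V,dd^c\psi_\delta)$ which fixes $0$.
\end{lem}

\begin{proof}
The map $\Psi$ associated with $\psi_\delta$ is a local diffeomorphism because it is symplectic. It is proper because
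$\pi|\Psi_i|^2\geq|z_i|^2$. So it is a diffeomorphism of $\cb^2$. Moreover
$$
\frac{\pi|\Psi_1|^2}{\alpha}+\frac{\pi|\Psi_2|^2}{\beta}\geq\frac{\lambda'q}{\delta+q}.
$$
Thus $\Psi^{-1}$ maps $\lambda''E(\alpha,\beta)$ into $\{q\leq\delta\lambda''/(\lambda'-\lambda'')\}$.
\end{proof}

Let $U\subset\cb^2$ be a ball centered at $0$. The \textit{blow-up of type $(\alpha,\beta)$} is the
minimal sequence of point blow-ups $\varpi:\widetilde U\to U$ which makes the ideal $(z_1^\alpha,z_2^\beta)$ invertible.
The curve $S=\varpi^{-1}(0)$ is a chain of spheres $S_i$ with negative definite intersection matrix, and the ideal
becomes $\mathcal O(-W)$ for an effective divisor $W$ supported on $S$. We have $W\cdot S_i\leq0$, since
$\mathcal O(-W)$ is globally generated.

For $\alpha>\beta$, the first blow-up has multiplicity $\beta$ and replaces
$(\alpha,\beta)$ by $(\alpha-\beta,\beta)$. Hence $W=\sum w_je_j$, where the $e_j$ are the total transforms of the
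exceptional curves and $(w_j)$ is the weight sequence of $(\alpha,\beta)$ given by the Euclidean algorithm.
We recall from \cite{mc09} that
\begin{equation}\label{eq:weights}
\bigsqcup_jB(\lambda w_j)\ \text{ embeds symplectically in }\ \lambda^+E(\alpha,\beta)\quad\text{whenever }\lambda<\lambda^+.
\end{equation}

The last step of the following proof is the gluing of potentials which is customary in the K\"ahler case;
compare \cite{mp94,wn15}.

\begin{prop}\label{prop:down}
Let $H$ be an effective $\rb$-divisor supported on $S$, and let $0<\lambda'<\lambda$. Let $\Omega$ be a closed form on
$\widetilde U$ taming the complex structure, with $\Omega(S_i)=-(\lambda W+H)\cdot S_i$ for all $i$.
Then there is a neighborhood $V$ of $0$ with the following property. For each $\delta\in(0,1]$, some
closed taming form on $U$ is equal to $dd^c\psi_\delta$ on $V$ and to $\Omega$ outside a compact subset of $U$.
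\end{prop}

\begin{proof}
{\bf Step 1}: we make $\Omega$ K\"ahler near $S$. By Lemma \ref{lem:cut} we may assume that it is K\"ahler near the double points.
A linear combination $\kappa_0$ of curvature forms of the bundles $\mathcal O(S_i)$ has the same integrals over the $S_i$ as
$\Omega$. After adding $dd^c$ of cut-off local potentials, we have $\kappa_0=\Omega$ near the double points.

On $S_i$ write $\Omega-\kappa_0=dd^cu_i$. The $u_i$ are harmonic near the double points. Since $S$ is a chain, we may
assume that their values there agree. Extend them to a smooth function $u$ on $\widetilde U$ which, in coordinates
$(y_1,y_2)$ with $S=\{y_1y_2=0\}$ at a double point, equals $u_i(y_1)+u_j(y_2)-u_i(0)$.
Then $\kappa_0+dd^cu$ agrees with $\Omega$ near the double points and on each $TS_i$.

Let $\rho$ be the distance to $S$ for a Hermitian metric. Let $\zeta\geq0$ vanish very near the double points,
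and be equal to $1$ outside a compact part of the neighborhood just mentioned.
Along $S$, the form $dd^c(\zeta\rho^2)$ is semipositive, and its kernel is $TS$ wherever $\zeta>0$. For large $M$ the form
$$
\kappa=\kappa_0+dd^c(u+M\zeta\rho^2)
$$
is therefore K\"ahler near $S$. By Lemma \ref{lem:cut} we may assume $\Omega=\kappa$ near $S$.

{\bf Step 2}: on a neighborhood of a small closed ball $U'$ centered at $0$, the closed positive current
$\varpi_*\kappa$ has a plurisubharmonic potential $\phi$. It is smooth and strictly plurisubharmonic away from $0$.
We have $dd^c\varpi^*\phi=\kappa+\sum\nu_i[S_i]$ for some constants $\nu_i$. Pairing with the $S_j$ and using that the
intersection matrix is invertible, we get $\sum\nu_iS_i=\lambda W+H$. Therefore
$dd^c\varpi^*(\phi-\lambda\log q)$ is the sum of $[H]$ and a smooth form. It follows that
$$
\phi\leq\lambda\log q+\text{const}\quad\text{on }U'.
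$$

{\bf Step 3}: choose $R$ such that $\psi_\delta-R<\phi-1$ near $\partial U'$ for all $\delta\in(0,1]$.
Since $\psi_\delta\geq\lambda'\log q$ and $\lambda'<\lambda$, we have $\psi_\delta-R>\phi+1$ on a neighborhood $V$ of $0$
which does not depend on $\delta$. A regularized maximum of $\phi$ and $\psi_\delta-R$ is smooth and strictly
plurisubharmonic on $U'$. It equals $\phi$ near $\partial U'$ and $\psi_\delta-R$ on $V$.
Its $dd^c$, extended by $\Omega$, is the required form.
\end{proof}

\section{Real embeddings and packing stability}

\begin{proof}[Proof of Theorem $\ref{thm:four}$]
We first suppose that $X$ is closed. An embedding of a closed ellipsoid extends to a neighborhood.
After enlarging the ellipsoids slightly, we may assume that each of them has the form $\lambda''E(\alpha,\beta)$
with $\alpha,\beta$ coprime integers. We may also assume that the given embedding is defined on larger ellipsoids
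$\lambda^+E(\alpha,\beta)$. For each ellipsoid choose
$$
\lambda''<\lambda'<\lambda<\lambda^+,
$$
making the same choices for the two copies of $F_j$.

Choose distinct points $p_i\in L_i$, and one pair of conjugate non-real points for each $F_j$. Take disjoint Darboux balls
around all these points $p$, with charts which intertwine $\sigma$ and conjugation. Let $J_0$ be a real
$\omega$-compatible structure which is standard in these charts. At each point $p$ perform the blow-up of the
corresponding type $(\alpha,\beta)$. We obtain $\varpi:Y\to X$, and both $J_0$ and $\sigma$ lift to $Y$.

Let $\scl$ be the set of components of the exceptional locus. Choose a $\sigma$-invariant effective divisor $H$ supported on
this locus and negative on each curve of $\scl$. For small $\varepsilon_0>0$, the class $\varpi^*[\omega]-\varepsilon_0H$
contains an anti-invariant form $\Omega_0$ taming $J_0$.
Apply Lemma \ref{lem:generic}, taking for $Q$ the preimage of a union of smaller closed balls around the points $p$.
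The resulting structure $J$ descends to $X$. We take it so close to $J_0$ that it is tamed by $\omega$.

By $(\ref{eq:weights})$, the given embedding yields disjoint balls in $X$ whose sizes are all the numbers $\lambda w_j$. Blowing them up, we see that
$$
a=\varpi^*[\omega]-\sum_p\lambda_pW_p
$$
is the class of a symplectic form on $Y$ with canonical class $K$ \cite{mp94}. In particular $a^2>0$, and $a$ lies in the
same component of the positive cone as $\varpi^*[\omega]$ and $[\Omega_0]$.
By \cite{ll01}, a symplectic form with canonical class $K$ is positive on every class $e$ of a smoothly embedded sphere with
$e^2=K\cdot e=-1$. So $a$ is positive on all embedded $J$-spheres of square $-1$.
These conditions are open, as in Step 3 of the proof of Proposition \ref{prop:cone}. Also $a$ is non-negative on $\scl$.
Therefore Proposition \ref{prop:cone} gives $a-\varepsilon H\in\kl_J$ for small $\varepsilon>0$.

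Now apply Proposition \ref{prop:down} at every point $p$, with a common $\delta$. We obtain a closed form $\omega'$ on $X$
which tames $J$ and equals $dd^c\psi_\delta$ on a neighborhood of each $p$ independent of $\delta$.
Its class agrees with $[\omega]$ on the complement of the balls, hence on $X$. Put
$$
\omega''=\tfrac12(\omega'-\sigma^*\omega').
$$
Since $J$ is real, $-\sigma^*\omega'$ tames $J$, and so does $\omega''$. The form $\omega''$ is anti-invariant and lies in the
class $[\omega]$. It is still equal to $dd^c\psi_\delta$ on neighborhoods of the points $p$ independent of $\delta$,
because $\psi_\delta$ is invariant under conjugation.

For small $\delta$, Lemma \ref{lem:model} gives the required real packing of $(X,\omega'')$.
The forms $\omega_t=(1-t)\omega''+t\omega$ all tame $J$, so they are symplectic. The equivariant Moser argument carries the packing to
$(X,\omega)$, and the isotopy preserves each component of $\rb X$.

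Next suppose that the target is the interior of an ellipsoid. Its moment image is a right triangle without its hypotenuse.
Shrink the triangle slightly, so that the hypotenuse has rational slope, and resolve the two acute corners by small cuts.
We get a closed toric $4$-manifold $X$ with its standard real structure. Let $D\subset X$ be the chain of spheres lying over the edges which are
not on the axes. Then $X\setminus D$ is an invariant open subset of the ellipsoid, and we may assume that it contains the image
of the given embedding.

Repeat the proof, with the balls disjoint from $D$ and with $J_0$ equal to the toric structure near $D$.
Add $D$ to $Q$ and its components to $\scl$; the class $a-\varepsilon H$ is positive on these components.
Before averaging, use Lemma \ref{lem:cut} to make $\omega'=\omega$ near the double points of $D$.
Then $\omega-\omega''=d\gamma$, where $\gamma$ is anti-invariant and vanishes near the double points.

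The components of $D$ are $J$-holomorphic, hence $\omega_t$-symplectic.
Choose anti-invariant functions $f_t$, vanishing on $D$ and near the double points, such that $df_t=\gamma$ on the
$\omega_t$-orthogonal complement of $TD$. The Moser vector field defined by the primitive $\gamma-df_t$ is tangent to $D$.
So the resulting real packing lies in $X\setminus D$.
\end{proof}

For an ellipsoid $E$ and a real symplectic manifold $X$, write $E\preceq X$ if $\lambda E$ admits an equivariant symplectic embedding in $X$ for
every $\lambda<1$. If $E'$ is an ellipsoid, $E\preceq E'$ stands for $E\preceq\inte E'$.
By compactness, $E\preceq E'\preceq X$ implies $E\preceq X$.

To pass to higher dimensions we follow the strategy of Buse--Hind \cite{bh11,bh13}.
The first step is an equivariant version of their suspension of ellipsoid embeddings.

\begin{lem}\label{lem:susp}
Let $e=(e_3,\ldots,e_n)$. A real packing of $\inte E(c,d)$ by ellipsoids and pairs of ellipsoids $E(a_i,b_i)$ induces
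a real packing of $\inte E(c,d,e)$ by the corresponding open ellipsoids $\inte E(a_i,b_i,e)$.
\end{lem}

\begin{proof}
Let $\ell=\frac12\sum|z_j|^2d\arg z_j$ be the radial primitive of $\omega_0$, in any dimension.
Let $\varphi$ be one of the given embeddings, and write $\varphi^*\ell=\ell+dF$.
The functions $F$ can be chosen anti-invariant on the disjoint union of the sources.
For $w\in\cb^{n-2}$ put
$$
h(w)=\sum\pi|w_j|^2/e_j,\qquad R_t(w)=\big(\exp(2\pi it/e_j)\,w_j\big)_j.
$$
A point of $\inte E(a_i,b_i,e)$ can be written uniquely as $(\sqrt{1-h(w)}\,\zeta,w)$ with $h(w)<1$ and $\zeta\in\inte E(a_i,b_i)$. Define
$$
\Phi\big(\sqrt{1-h}\,\zeta,\,w\big)=\big(\sqrt{1-h}\,\varphi(\zeta),\,R_{F(\zeta)}(w)\big).
$$
Then $\Phi^*\ell-\ell=(1-h)\,dF+h\,dF=dF$, so $\Phi$ is symplectic. From the value of $\Phi$ one recovers $h$, then $\varphi(\zeta)$, then $w$.
So the maps $\Phi$ are injective with disjoint images. They are equivariant because $\overline{R_t(w)}=R_{-t}(\bar w)$.
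\end{proof}

\begin{lem}\label{lem:thin}
If $ab=cd$ and $a\leq\frac18\min(c,d)$, then $E(a,b)\preceq E(c,d)$.
\end{lem}

\begin{proof}
Let $P_{a,b}(t)$ be the number of pairs $(i,j)\in\zb_{\geq0}^2$ with $ia+jb\leq t$.
By McDuff's theorem \cite{mc11}, $\inte E(a,b)$ embeds symplectically in $E(c,d)$ if and only if
$P_{a,b}(t)\geq P_{c,d}(t)$ for all $t\geq0$. By Theorem \ref{thm:four} it suffices to check this inequality.

Assume $c\leq d$. For $t<d$ we have $P_{c,d}(t)=\lfloor t/c\rfloor+1\leq P_{a,b}(t)$. Let $t\geq d$.
The function $x\mapsto\max(t-xb,0)/a$ is convex, so the trapezoid rule gives
$$
P_{a,b}(t)\geq\sum_{j\geq0}\frac{\max(t-jb,0)}a\geq\frac{t^2}{2ab}+\frac t{2a}.
$$
Attaching a unit square to each lattice point gives
$$
P_{c,d}(t)\leq\frac{(t+c+d)^2}{2cd}\leq\frac{t^2}{2cd}+\frac{4t}c.
$$
The inequality follows from $a\leq c/8$.
\end{proof}

\begin{prop}\label{prop:stable}
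Let $n\geq2$, let $N=r+2s$, and define $c_N$ by $Nc_N^n=b_1\cdots b_n$. Suppose that $c_N\leq\frac18\min b_i$.
Then for every $c<c_N$, the interior of $E(b_1,\ldots,b_n)$ has a real packing by $r$ balls $B(c)$ and $s$ pairs of balls $B(c)$.
\end{prop}

\begin{proof}
Put $A_1=b_1$ and $A_{i+1}=A_ib_{i+1}/c_N$. Then $A_i\geq b_1$ for all $i$, and $A_n=Nc_N$.
Lemma \ref{lem:thin} gives $E(c_N,A_{i+1})\preceq E(A_i,b_{i+1})$. Applying Lemma \ref{lem:susp} to each of these
relations, we obtain
$$
E(c_N,\ldots,c_N,Nc_N)\preceq\ldots\preceq E(c_N,A_2,b_3,\ldots,b_n)\preceq E(b_1,\ldots,b_n).
$$
The weight sequence of $(1,N)$ consists of $N$ ones. By $(\ref{eq:weights})$ and Theorem \ref{thm:four},
$\inte E(c_N,Nc_N)$ has a real packing by $r$ balls and $s$ pairs of balls of any size less than $c_N$.
One more application of Lemma \ref{lem:susp} gives such a packing of $\inte E(c_N,\ldots,c_N,Nc_N)$.
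Its image is compact, so we can compose it with the embeddings above.
\end{proof}

It remains to fill $X$ by one real ellipsoid. For a projective variety we use the rescaling of sections of
Kaveh \cite{ka19} and Witt Nystr\"om \cite{wn15}, performed at a real point.

\begin{proof}[Proof of Theorem $\ref{thm:proj}$]
We first show, for every $n\geq1$, that
\begin{equation}\label{eq:fill}
E(1,\ldots,1,d)\preceq X,\quad\text{with the center sent to }L.
\end{equation}
Take $p\in L$. By Bertini's theorem there are real linear forms $s_0,\ldots,s_n$ such that $s_0(p)\neq0$, the functions
$z_i=s_i/s_0$ are local coordinates centered at $p$, and $\Gamma=X\cap\{s_1=\ldots=s_{n-1}=0\}$ is a non-singular connected curve.
Let $g$ be its genus.

For large $k$, every section of $\mathcal O_\Gamma(k)$ extends to $X$. By the Riemann--Roch theorem there is then a real section $u$ of
$\mathcal O_X(k)$ whose restriction to $\Gamma$ vanishes at $p$ to a finite order $l\geq kd-g\geq2$. After rescaling $u$,
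$$
u/s_0^k=z_n^l+O(z_n^{l+1})+O(|z_1|+\ldots+|z_{n-1}|).
$$
Put $\gamma_i=l+1$ for $i<n$ and $\gamma_n=1$, and let $(v_j)$ be a real basis of $H^0(X,\mathcal O(k))$. For $\tau>0$ the sections
$$
s_0^k,\qquad\tau^{-\gamma_i}s_0^{k-1}s_i\ \ (i\leq n),\qquad\tau^{-k\gamma_i}s_i^k\ \ (i<n),\qquad\tau^{-l}u,\qquad\tau v_j
$$
define a real projective embedding of $X$. Let $\omega_\tau$ be the pull-back of the Fubini--Study form. It is an anti-invariant K\"ahler form
in the class $k[\omega]$, so it is equivariantly isotopic to $k\omega$.

In the coordinates $w_i=\tau^{-\gamma_i}z_i$, the forms $\omega_\tau$ converge as $\tau\to0$, with all derivatives on compact subsets of $\cb^n$, to
$dd^c\psi$, where
$$
\psi=\log\Big(1+\sum_{i\leq n}|w_i|^2+\sum_{i<n}|w_i|^{2k}+|w_n|^{2l}\Big).
$$
This function is strictly plurisubharmonic. For the associated map $(\ref{eq:toric})$, the quantity
$\sum_{i<n}\pi|\Psi_i|^2/k+\pi|\Psi_n|^2/l$ is less than $1$ and tends to $1$ at infinity.
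So $\Psi$ is a proper local diffeomorphism from $\cb^n$ to $\inte E(k,\ldots,k,l)$, hence an equivariant symplectomorphism.

On any fixed ball of $\cb^n$, the form $\omega_\tau-dd^c\psi$ has an anti-invariant primitive which tends to $0$ with $\tau$.
By the equivariant Moser argument, every ball of $(\cb^n,dd^c\psi)$ centered at $0$ embeds equivariantly in $(X,\omega_\tau)$ for small $\tau$,
with its center on $L$. Thus $E(1,\ldots,1,l/k)\preceq(X,\omega)$. Letting $k\to\infty$ proves $(\ref{eq:fill})$.

Now $N\geq8^nd$ means that $(d/N)^{1/n}\leq\frac18$. So Proposition \ref{prop:stable} applies to $E(1,\ldots,1,d)$.
The real part of this ellipsoid is connected, and therefore all the real balls are centered on $L$.
\end{proof}

We end this section with two examples.

\begin{exa}
By Theorem \ref{thm:four}, the criterion of \cite{mc11} recalled in the proof of Lemma \ref{lem:thin} also decides whether
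$E(a,b)\preceq E(c,d)$. In particular, the infimum of the sizes of balls in which $E(1,a)$ embeds equivariantly is the
function computed by McDuff--Schlenk \cite{msch12}, including its Fibonacci staircase.
The same holds for embeddings which are only required to have $\rb^2\cap E(1,a)$ as the preimage of $\rb^2$.
\end{exa}

\begin{exa}
Let $X$ be a real cubic surface with $\rb X=\rb P^2\sqcup S^2$ and $[\omega]=c_1(X)$.
On the blow-up of $X$ at one or two balls of size $c$, an exceptional class of total multiplicity $m$ at the new points
has area $1+m-mc$. The largest value of $m$ is $2$ for one ball and $5$ for two balls.
So one ball embeds if and only if $c<3/2$, and two balls embed if and only if $c<6/5$.
By Theorem \ref{thm:four}, each component of $\rb X$ has relative Gromov width $3/2$.
Moreover there is a real packing by two balls $B(c)$, one centered on $\rb P^2$ and the other on $S^2$,
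exactly when $c<6/5$.
\end{exa}

\section{Appendix: packing stability in the symplectic case}
For a general real symplectic manifold, hyperplane sections are replaced by the real version of
Donaldson's hypersurfaces \cite{do96}, which is due to Gayet.

\begin{thm}[\cite{ga08}]\label{thm:gayet}
Let $(X,\omega,\sigma)$ be a closed connected real symplectic manifold of dimension at least $4$, with
$[\omega]$ integral and $\rb X\neq\emptyset$. For suitable large $k$, the class $k[\omega]$ is Poincar\'e dual to a
$\sigma$-invariant symplectic submanifold $\Sigma$ with $\rb\Sigma\neq\emptyset$.
\end{thm}

These hypersurfaces are connected, by the Lefschetz theorem of \cite{do96}. The following lemma is an
equivariant form of a construction of Opshtein \cite{op07}.

\begin{lem}\label{lem:polar}
Let $\Sigma$ be a connected $\sigma$-invariant symplectic submanifold of a closed real symplectic manifold $X$, Poincar\'e dual to $[\omega]$.
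If $E(b_1,\ldots,b_{n-1})\preceq\Sigma$, then $E(b_1,\ldots,b_{n-1},1)\preceq X$.
\end{lem}

\begin{proof}
{\bf Step 1}: the model. Give the normal bundle $\nu$ of $\Sigma$ a Hermitian structure for which $\sigma$ is an antilinear isometry.
Put $h=\pi|w|^2$ on the fibers. Choose an anti-invariant connection form $\theta$ of period $1$ with $d\theta=-\omega|_\Sigma$; we omit pull-backs from the notation.
Put $\ell_0=(h-1)\theta$. Then
$$
d\ell_0=dh\wedge\theta+(1-h)\,\omega|_\Sigma
$$
extends to a symplectic form on $\{h<1\}$. Identify a neighborhood of $\Sigma$ in $X$ with $\{h<\varepsilon\}$, equivariantly and symplectically.

Let $E=\lambda E(b_1,\ldots,b_{n-1})$, with $\lambda<1$, be equivariantly embedded in $\Sigma$. Trivialize $\nu|_E$ by radial parallel
transport of a real unit vector at the center. This trivialization is equivariant. In it $\theta=\frac1{2\pi}d\arg w-\ell$,
where $\ell$ is the radial primitive on $E$. So $(\zeta,w)\mapsto(\sqrt{1-h}\,\zeta,w)$ is an equivariant symplectomorphism from the part of
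$\{h<1\}$ over $\inte E$ to $\inte E(\lambda b_1,\ldots,\lambda b_{n-1},1)$.

{\bf Step 2}: a primitive on $X\setminus\Sigma$. Let $\chi(h)$ be a cut-off function equal to $1$ near $\Sigma$.
The form $d(\chi\ell_0)$ extends smoothly over $\Sigma$ and is a Thom form. Hence $\omega-d(\chi\ell_0)=d\gamma$ on $X$, with $\gamma$ anti-invariant.
The form $\gamma$ is closed near $\Sigma$. After subtracting the differential of an anti-invariant function, we may assume that near $\Sigma$ it is the pull-back
of a closed form on $\Sigma$. We may also assume that this form vanishes near the contractible set $E$.
Then $\ell_X=\chi\ell_0+\gamma$ is an anti-invariant primitive of $\omega$ on $X\setminus\Sigma$.

{\bf Step 3}: the embedding. Define a $\sigma$-invariant vector field $Z$ by $\iota_Z\omega=-\ell_X$.
Near $\Sigma$ it is the sum of $Z_0=(1-h)\partial_h$ and a horizontal field which vanishes over $E$.
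So $h$ increases along $Z$ near $\Sigma$. Consequently the flow of $Z$ exists for all positive times, and
a trajectory which has left a small tube $\{h<\varepsilon'\}$ never returns to it.

Every point of the model with $0<h<1$ is carried into this tube by the backward flow of $Z_0$.
For a point over $\inte E$, follow this flow into the tube, and then follow the forward flow of $Z$ for the same time.
The result does not depend on the time chosen. This extends the identification near $\Sigma$ to an equivariant map on the whole part of
$\{h<1\}$ over $\inte E$. The map is injective because trajectories do not return.
It is symplectic because both flows rescale the symplectic forms by the same factor. By Step 1 the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:symp}$]
We claim that $E(b_1,\ldots,b_n)\preceq X$ for some $b_i$ with $b_1\cdots b_n=\int_X\omega^n$. The claim is invariant under
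rescaling $\omega$, and we prove it by induction on $n\geq1$.

For $n=1$, a real compatible complex structure makes $X$ a real projective curve, and the claim is $(\ref{eq:fill})$.
For $n\geq2$, rescale $\omega$ so that it is Poincar\'e dual to a hypersurface $\Sigma$ given by Theorem \ref{thm:gayet}.
The induction hypothesis applies to $\Sigma$, and $\int_\Sigma\omega^{n-1}=\int_X\omega^n$. So the claim follows from Lemma \ref{lem:polar}.

Proposition \ref{prop:stable} now proves the theorem, for any $N_0\geq8^nb_1\cdots b_n/(\min b_i)^n$.
\end{proof}

\end{document}
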